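\documentclass[reqno,letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\M{\mathbb M}
\def\GL{\mathbb{GL}}
\def\A{\mathscr A}
\def\F{\mathscr F}
\def\V{\mathscr V}
\def\I{\mathscr I}
\def\PP{\mathscr P}
\def\BB{\mathbf B}
\def\bb{\mathbf b}
\def\ee{\mathbf e}
\def\T{\mathsf T}
\def\mm{\mathsf m}
\def\ex{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cum}{cum}
\newcommand{\cTr}{\mathop{\overline{\mathrm{Tr}}}\nolimits}

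\begin{document}

\title{Brownian Motions on $\mathbb{GL}_N$ Follow Their Large-$N$ Limits\\ up to Time $o(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kemp proved that the unitarily invariant Brownian motions on $\GL_N$ converge in noncommutative distribution to free multiplicative Brownian motions, and Banna, Capitaine, and C\'ebron upgraded this to strong convergence. Both theorems concern fixed times. We determine how long the approximation lasts. Consider all polynomials of bounded degree in the process, its inverse, and their adjoints, sampled at a bounded number of times in $[0,T_N]$. We prove that their $L^2$ norms and their operator norms are uniformly asymptotic to those of the free model if and only if $T_N=o(N)$. The estimates are nonasymptotic, and depend on $N$ and $T$ only through $M=N/(1+T)$. The relative error in moments is $O(M^{-2})$, and the probability that some norm exceeds its free value by a factor $1+\ex$ is at most $C\ex^{-C}\exp(-c\,\ex^{3/2}M)$. Both bounds are optimal, up to the values of the constants.
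\end{abstract}

\tableofcontents

\section{Introduction}

Write $\M_N$ for the algebra of $N\times N$ complex matrices, $\GL_N$ for its group of units, and $\tr=\frac1N\Tr$. Let $X^N,Y^N$ be independent $\mathrm{GUE}_N$ Brownian motions, scaled so that $\E\tr X^N(t)^2=t$. Let $x,y$ be freely independent semicircular Brownian motions in a faithful tracial $W^\ast$-probability space $(\A,\tau)$, whose $L^p$ norms are denoted $\|\cdot\|_p$.

\begin{definition}
Let $r,s>0$ with $r+s=1$, let $\phi\in\R$, and put $\zeta=e^{2i\phi}(s-r)$. Set
\[ W^N=e^{i\phi}(i\sqrt r\,X^N+\sqrt s\,Y^N),\qquad w=e^{i\phi}(i\sqrt r\,x+\sqrt s\,y). \]
The {\bf Brownian motion} $B^N$ on $\GL_N$ and the {\bf free multiplicative Brownian motion} $b$ are the solutions of
\[ dB^N=B^N\,dW^N+\tfrac\zeta2B^N\,dt,\quad B^N(0)=I_N;\qquad db=b\,dw+\tfrac\zeta2b\,dt,\quad b(0)=1. \]
\end{definition}

For $\phi=0$ these are the processes $B^N_{r,s}$ and $b_{r,s}$ of Kemp \cite{Kemp}; the condition $r+s=1$ merely fixes the unit of time. The angle $\phi$ was added in \cite{DHK}. The main theorem of \cite{Kemp} says that, for fixed times, the expected normalized trace of a word in the matrices $B^N(t_j),B^N(t_j)^\ast$ tends to the trace of the same word in $b(t_j),b(t_j)^\ast$.

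We ask for how long $B^N$ continues to resemble $b$. Both processes grow exponentially in time, so the comparison has to be made in terms of relative error. We require it to hold uniformly over the coefficients of the polynomial, which may therefore be tuned to $N$ and to the times so as to produce cancellations.

Let $\PP_{J,d}$ be the space of noncommutative polynomials of degree at most $d$ in $J$ variables, their inverses, and the adjoints of these. Given times $t_1,\ldots,t_J$, write $\BB=(B^N(t_1),\ldots,B^N(t_J))$ and $\bb=(b(t_1),\ldots,b(t_J))$. Our main result is the following.

\begin{theorem}\label{t.main}
There are a universal constant $\alpha<\infty$, and constants $C,c>0$ depending only on $\zeta,J,d$, with the following property. Let $T\ge0$ and $t_1,\ldots,t_J\in[0,T]$, and suppose that
\[ M=\frac{N}{1+T}\ge1. \]
Then for all $P,Q\in\PP_{J,d}$,
\begin{equation}\label{e.main1}
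\big|\E\tr[Q(\BB)^\ast P(\BB)]-\tau[Q(\bb)^\ast P(\bb)]\big|\le\frac{C}{M^2}\,\|P(\bb)\|_2\|Q(\bb)\|_2 .
\end{equation}
Moreover, for $0<\ex\le1$,
\begin{align}
\label{e.main2}\P\big(\|P(\BB)\|>(1+\ex)\|P(\bb)\|\text{ for some }P\in\PP_{J,d}\big)&\le C\ex^{-C}e^{-c\,\ex^{3/2}M},\\
\label{e.main3}\P\big(\|P(\BB)\|<(1-\ex)\|P(\bb)\|\text{ for some }P\in\PP_{J,d}\big)&\le C\ex^{-C}e^{-c\,\ex^{\alpha}M}.
\end{align}
\end{theorem}

The next theorem shows that (\ref{e.main1}) and (\ref{e.main2}) are of the right order throughout the range $1\le T\le N-1$.

\begin{theorem}\label{t.sharp}
There are $C,c>0$ depending only on $\zeta$ such that, for $1\le t\le N-1$, $M=N/(1+t)$, and $0<\ex\le1$,
\[ \frac{\E\tr[(B^N(t)B^N(t)^\ast)^2]}{\tau[(b(t)b(t)^\ast)^2]}\ge1+\frac c{M^2},\qquad
\P\big(\|B^N(t)\|>(1+\ex)\|b(t)\|\big)\ge c\,\ex^Ce^{-C\ex^{3/2}M}. \]
\end{theorem}

Together, the two theorems give the exact range of validity of the large-$N$ limit.

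\begin{corollary}\label{c.iff}
For a sequence $T_N\ge1$, the following are equivalent. In {\rm(b)} and {\rm(c)}, the assertion is made for all $J,d$, all choices of $J$ times in $[0,T_N]$ for each $N$, and all $P_N\in\PP_{J,d}$ with $P_N(\bb)\ne0$.
\begin{itemize}
\item[{\rm(a)}] $T_N=o(N)$.
\item[{\rm(b)}] $\E\tr[P_N(\BB)^\ast P_N(\BB)]\big/\tau[P_N(\bb)^\ast P_N(\bb)]\to1$.
\item[{\rm(c)}] $\|P_N(\BB)\|/\|P_N(\bb)\|\to1$ in probability.
\end{itemize}
The convergence in {\rm(c)} is almost sure if $\sum_Ne^{-\delta N/T_N}<\infty$ for every $\delta>0$; for instance, if $T_N=o(N/\log N)$. When the processes $B^N$ are independent, this summability condition is also necessary.
\end{corollary}
\noindent These three statements are proved in Section \ref{s.conv}.

The large-$N$ limit was found by Biane \cite{Biane} in the unitary case, and conjectured by him for $\GL_N$. C\'ebron \cite{Cebron} proved the conjecture for a single time, and Kemp \cite{Kemp} for the process. Convergence of operator norms is due to Collins, Dahlqvist, and Kemp \cite{CDK} in the unitary case, and to Banna, Capitaine, and C\'ebron \cite{BCC} on $\GL_N$. The latter is the closest predecessor of Theorem \ref{t.main}. It treats a fixed polynomial at fixed times, and states no rate for the norms; thus (\ref{e.main2}) and (\ref{e.main3}) add to it even when $T$ is bounded. Wei and Yin \cite{WY} prove strong convergence on compact time intervals for a class of Hermitian diffusions. The eigenvalues of $B^N(t)$ itself are the subject of \cite{BCKP}, and are not considered here.

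The scale $t\asymp N$ is familiar from the singular values of a single product of random matrices, whose local statistics undergo a transition when the number of factors is comparable to the dimension \cite{ABK,LWW}. Ahn \cite{Ahn} describes the top singular values of Brownian motion on $\GL_N$ at that scale. These works rest on exact formulas, which are not available for a general polynomial. Theorem \ref{t.main} says that no polynomial of bounded degree detects the finiteness of $N$ sooner than $\|B^N(t)\|$ does.

\begin{remark}
By (\ref{e.main2}), all norms are at most $1+C(\log M/M)^{2/3}$ times their free values, with probability tending to $1$ as $M\to\infty$. The exponent $3/2$ is that of the Tracy--Widom upper tail; for comparison, the bound of \cite[Theorem 1.1]{CGV} for polynomials in GUE matrices has exponent $2$. In contrast, our exponent $\alpha$ is large, and we do not claim that it is optimal. The paper \cite{BCC} also allows $rs=0$ and additional deterministic matrices; we do not treat these extensions.
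\end{remark}

The norm estimates are derived from bounds on smooth linear statistics. Here $\|h\|_{C^k}=\sum_{i\le k}\sup_\R|h^{(i)}|$.

\begin{theorem}\label{t.smooth}
In the setting of Theorem \ref{t.main}, let $P\in\PP_{J,d}$ be self-adjoint with $\|P(\bb)\|\le1$. For $h\in C^\infty(\R)$ put $Y(h)=\Tr h(P(\BB))-N\tau[h(P(\bb))]$. If $p$ is an even integer with $2\le p\le M$, then
\[ \|Y(h)\|_{L^p(\P)}\le Cp\,\|h\|_{C^7},\qquad |\E Y(h)|\le\frac CM\|h\|_{C^{10}}. \]
\end{theorem}
\noindent Theorem \ref{t.smooth} is proved in Section \ref{s.conc}. Note that the trace in it is not normalized.

The proof of Theorem \ref{t.main} has three parts. In Sections \ref{s.heat} and \ref{s.moments} we expand moments over Brauer diagrams, following L\'evy \cite{Levy} and Dahlqvist \cite{Dahl}. We show that, for certain centered and normalized words, the expansion is effectively in powers of $1/M$. In Section \ref{s.free} we show that every polynomial is a combination of such words, with coefficients controlled by its free norm uniformly in the times. In Sections \ref{s.conc} and \ref{s.conv} we apply the polynomial method of Chen, Garza-Vargas, Tropp, and van Handel \cite{CGTV,CGV} in the variable $1/M$. Used directly, that method loses a factor $N$ in probability bounds, and so needs $M\gg\log N$. We avoid the loss by introducing the increments one at a time, in order of duration. Cumulant estimates take the place of Gaussian concentration, and the exponent $3/2$ comes from a Phragm\'en--Lindel\"of argument.

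\section{Background}

This section fixes notation and records two general lemmas. Constants $C,c>0$ may change from line to line. They depend only on $\zeta,J,d$, and on any parameter shown as a subscript. We put $\gamma=1+\Re\zeta>0$.

\subsection{Increments and Stochastic Calculus}

The multiplicative increments of $B^N$ are stationary and independent, and those of $b$ are stationary and free \cite{Kemp,BCC}. Each sampled value of the process is a product of at most $J$ increments. We may therefore replace $d$ by $Jd$, discard increments of duration $0$, and assume from now on that
\[ \BB=(B_1^N(t_1),\ldots,B_J^N(t_J)),\qquad\bb=(b_1(t_1),\ldots,b_J(t_J)),\qquad 0<t_1\le\cdots\le t_J\le T, \]
where the $B^N_j$ are independent copies of $B^N$ and the $b_j$ are free copies of $b$. Set
\[ K_j=\lceil t_j\rceil,\qquad M_j=N/K_j. \]
Since $M_J\ge N/(1+T)$, it suffices to prove Theorems \ref{t.main} and \ref{t.smooth} with $M=M_J$.

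Let $\F_j$ be the group algebra of the free group on two symbols $G_j,G_j^\ast$, with the involution that exchanges them. A polynomial is an element $P$ of the algebraic free product $\F=\F_1\ast\cdots\ast\F_J$. We abbreviate
\[ \tau(P)=\tau(P(\bb)),\qquad\|P\|_p=\|P(\bb)\|_p,\qquad\Tr P=\Tr P(\BB),\qquad\cTr P=\Tr P-N\tau(P). \]
The {\bf letters} of an increment $G$ of duration $t$ are
\[ \hat G=e^{-(1+\zeta)t/2}G,\qquad\check G=e^{-(1+\zeta)t/2}G^{-1}, \]
and their adjoints. We call $\hat G,\check G^\ast$ {\bf right} letters and $\hat G^\ast,\check G$ {\bf left} letters. As matrix processes in $t$, right and left letters satisfy, respectively,
\begin{equation}\label{e.letters} dL=L\,dW_L-\tfrac12L\,dt,\qquad dL=dW_L\,L-\tfrac12L\,dt, \end{equation}
where $W_L\in\{\pm W^N,\pm(W^N)^\ast\}$. In terms of matrix units,
\begin{equation}\label{e.cov} dW_L\otimes dW_{L'}=\frac{c_{L,L'}}N\sum_{a,a'}E_{aa'}\otimes E_{a'a}\,dt,\qquad c_{L,L'}\in\{\pm1,\pm\zeta,\pm\bar\zeta\}. \end{equation}
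The free letters satisfy the same equations, with the rule $dw_L\,a\,dw_{L'}=c_{L,L'}\tau(a)\,dt$; see \cite{BS}.

From earlier work on the large-$N$ limit we need only the convergence of traces at fixed times:
\begin{equation}\label{e.weak} \lim_{N\to\infty}\E\tr P(\BB)=\tau(P),\qquad P\in\F. \end{equation}
Almost sure convergence of $\tr P(\BB)$ to $\tau(P)$, with inverses and any $\phi$ allowed, is part of \cite[Corollary 1.2]{BCC}. It implies (\ref{e.weak}) because $\E|\tr P(\BB)|^2$ is bounded in $N$, as (\ref{e.expansion}) below shows.

\subsection{Coefficients in a Free Product}

Let $\A_1,\A_2,\ldots$ be free von Neumann subalgebras of $\A$. Let $\V_j\subset\A_j$ be finite-dimensional spaces of elements of trace $0$, each with a fixed orthonormal basis. An {\bf alternating product} is a product of basis elements in which neighbors come from different spaces. These products, including the empty one, are orthonormal. The next lemma is an elementary relative of the Khintchine inequalities of Ricard and Xu \cite{RX}.

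\begin{lemma}\label{l.coef}
Let $2\le p\le\infty$, and suppose that $\|f\|_2\le\delta\|f\|_p$ for all $f\in\V_j$. If $a$ is a linear combination of alternating products, then the coefficient of any product with a factor from $\V_j$ has modulus at most $2\delta\|a\|_p$.
\end{lemma}

\begin{proof}
Write the product as $\xi f_0\eta$ with $f_0\in\V_j$. Let $E_j$ be the conditional expectation onto $\A_j$, and put $\Gamma a=E_j(\xi^\ast a\eta^\ast)-\tau(\xi^\ast a\eta^\ast)$. For centered $f\in\A_j$ we have $\langle\Gamma a,f\rangle=\langle a,\xi f\eta\rangle$. Thus $\Gamma$ is the adjoint of an isometry, and is a contraction on $L^2$. Freeness gives $E_j(\xi^\ast\xi)=E_j(\eta\eta^\ast)=1$, so the Cauchy--Schwarz inequality for $E_j$ shows that $\Gamma$ has norm at most $2$ on $L^\infty$. By interpolation it has norm at most $2$ on $L^p$. For the given $a$ we have $\Gamma a\in\V_j$, and hence $|\langle a,\xi f_0\eta\rangle|\le\|\Gamma a\|_2\le2\delta\|a\|_p$.
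\end{proof}

\subsection{Polynomial Interpolation}

We use the following result from \cite[Section 3]{CGV}. There are universal $C_0,c_0>0$ such that every polynomial $\Pi$ of degree at most $q$ satisfies
\begin{equation}\label{e.CGV} \sup_{[0,\delta]}|\Pi|\le C_0\sup\{|\Pi(1/k)|\colon k\in\mathbb N,\ 1/k\le2\delta\},\qquad0<\delta\le c_0/q. \end{equation}

\begin{lemma}\label{l.interp}
Let $A,n\ge1$. Let $\Phi(y)=\sum_k\Phi_ky^k$ be an even or odd power series, absolutely convergent for $|y|\le1$. Suppose that $|\Phi(y)|\le A^ne^{An^2|y|}$ on that disc, and that $|\Phi(1/k)|\le1$ for all integers $k\ge An$. Then, with constants depending only on $A$:
\begin{itemize}
\item[{\rm(1)}] $|\Phi(y)|\le C$ for real $y$ with $|y|\le c/n$;
\item[{\rm(2)}] $|\Phi_k|\le[C(1+n^2/k)]^k$ for $k\ge1$;
\item[{\rm(3)}] if $1\le p\le n^2$ and $\Phi_k=0$ for all $k<p$, then $|\Phi(y)|\le(Cn^2y/p)^p$ for $0\le y\le c/n$.
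\end{itemize}
\end{lemma}

\begin{proof}
Cauchy's estimates on $|y|=1/n$ give $|\Phi_k|\le C^nn^k$. So a Taylor polynomial $\Pi$ of degree $q\le Cn$ approximates $\Phi$ to within $1$ on $|y|\le1/(2n)$. By (\ref{e.CGV}) and parity, $|\Pi|\le C$ on $[-\delta,\delta]$ with $\delta=c/n$. This proves (1). The Bernstein--Walsh inequality now gives $|\Pi(y)|\le Ce^{q|y|/\delta}$ on $\C$. Using the hypothesis when $|y|\ge1/(2n)$, we obtain
\[ |\Phi(y)|\le Ce^{Cn^2|y|},\qquad|y|\le1. \]
Cauchy's estimate at radius $\min(1,k/n^2)$ yields (2). Assertion (3) follows from the Schwarz lemma if $y\le p/n^2$, and from (1) otherwise.
\end{proof}

\section{Heat Kernels and Diagrams}\label{s.heat}

\subsection{The Expansion}

Consider a product of $m$ traces of words in letters. Let $n_j$ be the number of letters from increment $j$, counted with repetition, and let $n=\sum n_j$. Each letter has a left {\bf end} (its row index) and a right end (its column index). The {\bf active} end is the right end of a right letter, or the left end of a left letter.

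A {\bf diagram} for increment $j$ is a matching of the $n_j$ left ends with the $n_j$ right ends. Its pairs are called {\bf strands}, and it represents the product of Kronecker deltas along them. The identity diagram matches the two ends of each letter. A strand is a {\bf cap} if both its ends are active, and a {\bf through strand} if exactly one is. A diagram $\beta$ with $\theta(\beta)$ through strands has $(n_j-\theta(\beta))/2$ caps.

Let $e$ be a pair of letters from increment $j$, and let $c_e$ be its constant in (\ref{e.cov}). If the two active ends lie on different strands of $\beta$, the {\bf move} $e$ exchanges the right ends of those strands, producing a diagram $e\beta$. A move either preserves $\theta$ or lowers it by $2$.

By It\^o's formula, (\ref{e.letters}), and (\ref{e.cov}), the expected tensor product of the letters of increment $j$ evolves from the identity diagram under the generator
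\[ \beta\longmapsto\omega(\beta)\beta+\frac1N\sum_{\text{moves }e}c_e\,e\beta,\qquad\omega(\beta)=-\frac{n_j}2+\sum_{\text{caps }e\text{ of }\beta}c_e. \]
Indeed, if the active ends of $e$ already form a cap, then the It\^o term for $e$ reproduces $\beta$ with one free summation index, which cancels the factor $1/N$. Note that $\Re\omega(\beta)\le-\theta(\beta)/2$.

A {\bf history} $\ee$ consists, for each $j$, of a sequence of $k_j\ge0$ moves starting from the identity diagram. Put $k=\sum k_j$, and let $\theta_j$ be the final number of through strands of increment $j$. The {\bf weight} of $\ee$ is
\[ \pi(\ee)=\prod_{e\in\ee}c_e\cdot\prod_j\int_{0<s_1<\cdots<s_{k_j}<t_j}\exp\Big(\int_0^{t_j}\omega(\beta_j(t))\,dt\Big)\,ds_1\cdots ds_{k_j}, \]
where $\beta_j(t)$ is the diagram at time $t$ when the moves are made at times $s_1,\ldots,s_{k_j}$.

A {\bf corner} is the place between two cyclically consecutive letters of a trace. It connects the right end of the first to the left end of the second. The corners and the final strands form closed {\bf loops}; let $\ell$ be their number, an empty trace counting as one loop. Each move either cuts a loop in two or joins two loops. If $g=g(\ee)$ is the number of joins, then $\ell-k=m-2g$. Duhamel's formula gives the absolutely convergent expansion
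\begin{equation}\label{e.expansion} \E[\text{product of the }m\text{ traces}]=\sum_\ee\pi(\ee)N^{\ell-k}=\sum_\ee\pi(\ee)N^{m-2g}. \end{equation}
If deterministic matrices are inserted at the corners, each loop contributes the trace of the product of its corner matrices in place of $N$.

Two properties of this expansion will be used repeatedly.
\begin{itemize}
\item[(C)] If the moves connect all $m$ traces, then $g\ge m-1$. This is because a move between two previously unconnected groups of traces is a join.
\item[(F)] Let $S$ be a union of traces, or an interval within one trace. Fix a history on $S$ and a history on the remaining letters. Then the weights of their interleavings add up to the product of the two weights, and $g$ is additive. Here an interval is deleted from its trace and regarded as a trace of its own.
\end{itemize}
The first claim in (F) holds because $\omega$ is additive. For the second, separating off an interval in this way raises both $\ell$ and $m$ by one.

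By (F), the joint cumulant of $m$ traces is the sum over the histories that connect them. Hence, at fixed times,
\begin{equation}\label{e.cum0} \cum_m(\Tr P_1,\ldots,\Tr P_m)=O(N^{2-m}),\qquad P_1,\ldots,P_m\in\F. \end{equation}
Also, by (\ref{e.weak}), the trace $\tau$ of a word is the total weight of its histories with $g=0$.

\subsection{Estimates for the Weights}

\begin{lemma}\label{l.weights}
Every history satisfies
\begin{equation}\label{e.weight} |\pi(\ee)|\le2^n\prod_j\frac{2^{k_j}}{k_j!}\,K_j^{k_j-(n_j+\theta_j)/2}\min(1,t_j)^{k_j}. \end{equation}
Furthermore, for $0<y\le1$,
\begin{equation}\label{e.count} \sum_\ee y^{2g}\prod_j\frac{2^{k_j}}{k_j!}\le C^ne^{Cn^2y}. \end{equation}
\end{lemma}

\begin{proof}
For (\ref{e.weight}), consider one increment and drop the index $j$. The integral is at most $t^k/k!$, which suffices if $t\le1$. In general, exactly $a=(n-\theta)/2$ moves lower the number of through strands. The integrand is at most $e^{-\theta t/2}\prod e^{-s_i}$ in modulus, the product running over these $a$ moves. Forgetting how they are interleaved with the other moves, we bound the integral by
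\[ e^{-\theta t/2}\frac1{a!}\frac{t^{k-a}}{(k-a)!}\le\Big(\frac2K\Big)^\theta\,\frac{2^k}{k!}K^{k-a}. \]
This proves (\ref{e.weight}).

For (\ref{e.count}), let $D=\min(n,\lfloor1/y\rfloor)$. Let $A_j$ be independent $D\times D$ solutions of $dA=A\,dX^D$, $A(0)=I_D$. Replace the right letters of increment $j$ by $A_j(2)$ and the left letters by $A_j(2)^\ast$. The expansion (\ref{e.expansion}) then holds with $N=D$, all $c_e=1$, and $\omega(\beta)$ equal to the number of caps. Its weights are at least $\prod_j2^{k_j}/k_j!$. So the sum in (\ref{e.count}) is at most an expected product of normalized traces, hence at most $J\,\E\|A(2)\|^n$.

For a unit row vector $\xi$, the process $|\xi A(t)|^2$ is a geometric Brownian motion with drift $1$ and volatility $2/\sqrt D$. Thus $\E|\xi A(2)|^n\le e^{n+n^2/D}$. The unit sphere has a $\frac12$-net of at most $25^D$ points, so $\E\|A(2)\|^n\le2^n25^De^{n+n^2/D}$. Finally, $D\le n$ and $n^2/D\le n+2n^2y$.
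\end{proof}

\section{Moment Calculations}\label{s.moments}

\subsection{One Increment}

Fix an increment $j$, and write $K=K_j$ and $M=M_j\ge1$ in this subsection. For a nonempty word $u$ in its letters, let $2\kappa(u)$ be the number of pairs of consecutive letters of which one is left and one is right, in either order. Put
\[ \tilde u=K^{-\kappa(u)}u. \]
For $Z\in\M_N$ define
\[ [Z]_0=\max\{K^{-1/2}\|Z\|,\ (\tr Z^\ast Z)^{1/2}\},\qquad[Z]=\max\{[Z]_0,\ K^{1/2}|\tr Z|\}. \]
Then $[I_N]_0=1$ and $[I_N]=\sqrt K$. H\"older's inequality gives
\begin{equation}\label{e.submult} [ZFZ']\le\sqrt K\,\|F\|\,[Z]_0[Z']_0. \end{equation}

\begin{lemma}\label{l.one}
Let $u_{ai}$ be nonempty words with $n$ letters in total, and let $Z_{ai}$ be deterministic matrices. Then
\[ \Big|\E\prod_{a=1}^m\Tr(\tilde u_{a1}Z_{a1}\cdots\tilde u_{al_a}Z_{al_a})\Big|\le C^ne^{Cn^2/M}M^m\prod_{a,i}[Z_{ai}]. \]
\end{lemma}

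\begin{proof}
The corners inside the words $u_{ai}$ carry the matrix $I_N$. A loop with $i\ge2$ corners contributes at most $MK^{i/2}\prod[Z]_0$, the product running over its corners. A loop with one corner contributes at most $MK^{1/2}[Z]$.

If a one-corner loop sits between two right letters or two left letters, then its strand is a through strand. So at most $2\kappa+\theta$ of the inner corners form one-corner loops, where $\kappa=\sum\kappa(u_{ai})$. The product over all loops is therefore at most $M^\ell K^{n/2+\kappa+\theta/2}\prod[Z_{ai}]$. Multiply by $K^{-\kappa}N^{-k}|\pi(\ee)|$ and use (\ref{e.weight}). The result is at most $2^n\frac{2^k}{k!}M^{m-2g}\prod[Z_{ai}]$, and (\ref{e.count}) finishes the proof.
\end{proof}

Taking all $Z_{ai}=I_N$ and letting $N\to\infty$, we find for words of bounded length that
\begin{equation}\label{e.utilde} |\tau(\tilde u)|\le CK^{-1/2},\qquad\|\tilde u\|_2\le C. \end{equation}

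\subsection{Several Increments}

When the durations $t_j$ have different orders of magnitude, words must be centered as well as normalized.

\begin{definition}
If $t_j>1$, a {\bf block} of increment $j$ is an element $\tilde u-\tau(\tilde u)$ as above. If $t_j\le1$, it is an element $u-\tau(u)$, where $u$ is a nonempty product of letters and of {\bf small letters} $t_j^{-1/2}(L-\tau(L))$. A {\bf chain} is a nonempty product $v$ of blocks in which neighbors belong to different increments. Its {\bf rank} is the largest increment $j$ that occurs in it, and we put $K(v)=K_j$.
\end{definition}

The adjoint of a chain is a chain, and $\tau(v)=0$ by freeness. The following is our basic estimate.

\begin{proposition}\label{p.key}
Let $V_1,\ldots,V_m$ be nonempty products of chains of rank at most $j$, with $n$ letters in total. Let $\sigma$ be the product of $\sqrt{K(v)}$ over all these chains, counted with repetition. There is a power series $\Psi$, independent of $N$ and absolutely convergent for $|y|\le1$, such that for $N\ge K_j$
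\[ \E\prod_{a=1}^m\cTr V_a=\Psi(1/M_j). \]
It satisfies $\Psi(-y)=(-1)^m\Psi(y)$ and
\begin{equation}\label{e.key} |y^m\Psi(y)|\le\sigma\,C^ne^{Cn^2|y|},\qquad y\in\C,\ |y|\le1. \end{equation}
If $m=1$ and $V_1$ contains a chain of rank $j$, then also
\begin{equation}\label{e.key2} |\E\Tr V_1|\le M_j\,\sigma\,C^ne^{Cn^2/M_j}. \end{equation}
\end{proposition}

\begin{proof}
{\em Step 1: cancellation.} Mark the following subexpressions: each small letter; each block; each $V_a-\tau(V_a)$; and, for every $i$ and every chain, each maximal run of consecutive blocks from increments $<i$. Every marked expression has trace $\tau$ equal to $0$. Any two are nested or disjoint. Order them so that each precedes those it contains.

Expand all the differences and apply (\ref{e.expansion}). A term is specified by the choices made in the differences, together with a history on the letters that remain. Call a marked expression $S$ {\bf detached} if no move involves both a letter of $S$ and a letter outside $S$, and the history on $S$ has $g=0$. In particular, $S$ is detached if it has been replaced by a constant.

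Consider the terms in which a given $S$ is the first detached expression. By (F), once $S$ is detached, whether an earlier expression is detached depends only on the data outside $S$. Again by (F), summing over the data inside $S$ produces the factor $\tau(S)=0$. Hence only the terms with no detached expression survive.

In a surviving term no constant has been chosen, so all $n$ letters are present. Each small letter takes part in a move, so the factors $t_i^{-1/2}$ are absorbed by $\min(1,t_i)^{k_i}$ in (\ref{e.weight}). A connected group of $m'$ traces has at least $\max(1,m'-1)\ge m'/2$ joins, so $2g\ge m$.

With $y=1/M_j$ we have $N^{\ell-k}=K_j^{\ell-k}y^{2g-m}$. This defines $\Psi$ and shows its parity. Let $\kappa_i$ be the sum of $\kappa(u)$ over the blocks of increment $i$, with $\kappa_i=0$ if $t_i\le1$. By Lemma \ref{l.weights}, the bound (\ref{e.key}) will follow if every surviving history satisfies
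\begin{equation}\label{e.power} K_j^{\ell-k}\prod_{i\le j}K_i^{k_i-(n_i+\theta_i)/2-\kappa_i}\le\sigma. \end{equation}

{\em Step 2: reduction to two scales.} Put $K_0=1$, and express both sides of (\ref{e.power}) as products of powers of the ratios $K_i/K_{i-1}\ge1$. Fix $i\le j$ with $K_i>K_{i-1}$. Call the increments $\ge i$ {\bf long}, and the others {\bf short}. Let $n_+,\theta_+,\kappa_+$ be the totals over the long increments. Let $k_-$ be the number of short moves, and $q_+$ the number of chains containing a long letter. Comparing the exponents of $K_i/K_{i-1}$, it suffices to prove
\begin{equation}\label{e.twoscale} \ell-k_-\le\tfrac12(n_++\theta_++2\kappa_++q_+). \end{equation}

Each long letter is followed in its trace by a {\bf gap}: the possibly empty interval of short letters before the next long letter. The gaps are of three kinds. Exactly $q_+$ of them follow the last long letter of a chain. Some number $\iota$ of the others are nonempty; we call these {\bf inner} gaps, and they are marked expressions. The rest are empty and lie inside a chain. A trace with no long letter will be called a {\bf circle}. Let $\ell_0$ be the number of loops that contain no long strand.

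{\em Step 3: loops without long strands.} The short moves group the gaps and circles into connected components. Consider a component with $a$ gaps, $a'$ circles, $k'$ moves, and $\ell'$ loops without long strands. Close each of its gaps into a trace, and let $g'$ be the number of joins of the resulting history. This history has $a+a'+k'-2g'$ loops, and $g'\ge a+a'-1$ by (C).

If $a=0$, then $g'\ge1$ because no trace is detached. Hence $\ell'-k'=a'-2g'\le0$. If $a\ge1$, at least one loop passes through a closing corner, and is not counted in $\ell'$. Hence
\[ \ell'-k'\le a+a'-1-2g'\le-g'. \]
Such a component has at most $2g'$ inner gaps. Indeed, if $g'\ge1$ then $a\le g'+1\le2g'$. If $g'=0$, the component is a single gap, and it cannot be inner since it would then be detached. Summing over the components gives
\begin{equation}\label{e.short} \ell_0-k_-\le-\iota/2. \end{equation}

{\em Step 4: the other loops.} These share the $n_+$ long strands, so $\ell-\ell_0\le(n_++\ell_1)/2$, where $\ell_1$ counts the loops with exactly one long strand. To such a loop assign the gap that it enters at the right end of that strand. This assignment is injective.

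Suppose that the gap is of the third kind. Then the strand connects the two adjacent ends of two consecutive letters of a chain. These letters come from the same increment, and so from the same block. Either they form one of the $2\kappa_+$ left-right pairs, or the strand is a through strand. Therefore
\[ \ell_1\le q_++\iota+2\kappa_++\theta_+. \]
Together with (\ref{e.short}), this proves (\ref{e.twoscale}).

For (\ref{e.key2}), omit the mark on $V_1-\tau(V_1)$. In Steps 2--4 that mark was used only for circles, and there are none when $V_1$ contains a chain of rank $j$.
\end{proof}

From now on, all chains have a number of letters bounded in terms of $d$.

\begin{corollary}\label{c.chain}
Let $v$ be a chain of rank at most $j$, let $N\ge K_j$, and define $[\,\cdot\,]$ using $K=K_j$. Then $\|v\|_2\le C$, and for all $p\ge1$,
\[ \big\|[v(\BB)]\big\|_{L^p}\le Ce^{Cp/M_j}. \]
\end{corollary}

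\begin{proof}
For the first claim, apply (\ref{e.key2}) to $v^\ast v$, with $j$ equal to the rank, and let $N\to\infty$. For the second we treat the three parts of $[v(\BB)]$ separately. In each case we may increase $p$ to an even integer $\ge M_j$.

The bound to be proved for $\|v(\BB)\|$ increases with $j$, so we may take $j$ to be the rank. Then (\ref{e.key2}) gives
\[ \E\|v(\BB)\|^p\le\E\Tr(v^\ast v)^{p/2}\le M_jK_j^{p/2}C^pe^{Cp^2/M_j}, \]
and $M_j^{1/p}\le2$. Next, (\ref{e.key}) with $m=p$ bounds the $L^p$ norms of $\Tr v$ and $\cTr v^\ast v$ by $Ce^{Cp/M_j}$ times $M_j\sqrt{K_j}$ and $N$, respectively. These are the other two estimates.
\end{proof}

\subsection{The Moments of $B^N(t)B^N(t)^\ast$}

The next computation is a standard use of characters; compare \cite{Biane,Levy}. For $\phi=0$ its second formula appears in \cite{Kemp}. Define
\[ \mm_k(a)=\frac1a[z^k]\,e^{az/(1-z)}=\sum_{l=1}^k\binom{k-1}{l-1}\frac{a^{l-1}}{l!}. \]

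\begin{lemma}\label{l.exact}
For a right letter $L$ of duration $t$, and $k\ge1$,
\[ \E\tr[(LL^\ast)^k]\ge\mm_k\big(2N\sinh(\gamma tk/N)\big),\qquad\tau[(LL^\ast)^k]=\mm_k(2\gamma tk). \]
\end{lemma}

\begin{proof}
The matrix $H=LL^\ast$ satisfies $dH=L(dW_L+dW_L^\ast)L^\ast$. It follows that $\E H^{\otimes k}=\exp\big(\frac{2\gamma t}N\sum_{a<a'}(a\,a')\big)$, where the transpositions act on $(\C^N)^{\otimes k}$. On the hook representation $(k-i,1^i)$, the sum of all transpositions equals $k(k-1-2i)/2$. Put $\eta=\gamma tk/N$. Expanding the power sum in Schur functions,
\[ \E\Tr H^k=\sum_{i=0}^{k-1}(-1)^is_{(k-i,1^i)}(1^N)\,e^{\eta(k-1-2i)}=\frac1{2\sinh\eta}[z^k]\Big(\frac{1-ze^{-\eta}}{1-ze^\eta}\Big)^N. \]
The second equality is Pieri's rule $h_{k-i}e_i=s_{(k-i,1^i)}+s_{(k-i+1,1^{i-1})}$. The last generating function equals $\exp(2N\sum_{l\ge1}z^l\sinh(l\eta)/l)$. Since $\sinh(l\eta)\ge l\sinh\eta$, the inequality follows. Letting $N\to\infty$ gives the formula for $\tau$.
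\end{proof}

\section{Properties of the Free Process}\label{s.free}

We now show that chains suffice to describe all polynomials, with no loss that depends on the times.

\subsection{Decomposition into Blocks}

\begin{proposition}\label{p.block}
Let $Q\in\F_j$ have degree at most $d$, with $\tau(Q)=0$. Then $Q=\sum_vc_vv$ in $\F_j$, where the $v$ are blocks of bounded length, and
\[ \sum_v|c_v|\le C\|Q\|_2,\qquad\|Q\|_2\le CK_j^{-1/2}\|Q\|_\infty. \]
\end{proposition}

\begin{proof}
Drop the index $j$, and let $\V$ be the span of the group elements of length at most $d$. The second inequality is trivial for bounded $t$.

{\em Step 1: small $t$.} Let $\I$ be the augmentation ideal of the group algebra. For a free group, $\bigcap_k\I^k=0$; see \cite{Fox}. So $\V$ has a basis $1,Q_1,Q_2,\ldots$ with $Q_i\in\I^{k_i}$, $k_i\ge1$, such that the $Q_i$ with $k_i=k$ are independent modulo $\I^{k+1}$. Each $Q_i$ is a fixed linear combination of products
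\[ u\,(G^{\epsilon_1}-1)\cdots(G^{\epsilon_{k_i}}-1),\qquad\epsilon_l\in\{1,\ast\}, \]
with $u$ in the group. Replacing each $u$ by $1$ changes $Q_i$ by an element of $\I^{k_i+1}$, and leaves a homogeneous polynomial $\bar Q_i(G-1,G^\ast-1)$. The $\bar Q_i$ are therefore linearly independent.

The operator norm bound for free stochastic integrals \cite{BS} gives $\|b(t)-1-w(t)\|=O(t)$. Thus, as $t\to0$, the Gram matrix of the elements $1,t^{-k_i/2}Q_i$ tends to that of $1,\bar Q_i(w(1),w(1)^\ast)$. This limit is nonsingular. Indeed, as $r,s>0$, the pair $(w(1),w(1)^\ast)$ is an invertible linear transform of a free semicircular pair, which satisfies no polynomial relation. Hence, for small $t$, any $Q\in\V$ has coordinates $O(\|Q\|_2)$ in this rescaled basis. Since $\tau(\hat G)=e^{-t/2}$, we have
\[ t^{-1/2}(G-1)=e^{(1+\zeta)t/2}\,t^{-1/2}(\hat G-\tau(\hat G))+t^{-1/2}(e^{\zeta t/2}-1), \]
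and the last term is bounded. Substituting this and its adjoint, and subtracting from each product its trace, gives the decomposition.

{\em Step 2: $t$ in a compact subset of $(0,\infty)$.} By continuity, it is enough to show that $Q\mapsto\|Q(b(t))\|_2$ is a norm on $\V$ for each $t>0$. In the free It\^o product rule, each correction term replaces a subword by its trace. So there are linear maps $\Delta_{t'}\colon\V\to\V$, continuous in $t'$, such that $Q(b(t'))$ has drift $(\Delta_{t'}Q)(b(t'))$. Solve the linear equation $\frac d{dt'}Q_{t'}=-\Delta_{t'}Q_{t'}$ with $Q_t=Q$. Then $Q_{t'}(b(t'))$ is a martingale. If $Q(b(t))=0$, it vanishes for all $t'\le t$. By Step 1, $Q_{t'}=0$ for small $t'>0$, and therefore $Q=0$.

{\em Step 3: for large $t$, the initial condition is forgotten.} Let $U$ be a Haar unitary free from $w$, and put $b'=Ub$. Let $u$ be a word of $n$ letters. Whether it is evaluated at $b$ or at $b'$, It\^o's formula gives the same equation
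\[ \frac d{dt}\tau(u)=\omega_u\tau(u)+\sum_ec_e\,\tau(u_e')\tau(u_e''), \]
where $u'_e,u''_e$ are nonempty shorter words. Here $\omega_u$ is $-n/2$ plus the sum of $c_e$ over the places where a right letter is followed, cyclically, by a left one. Since $\Re\omega_u\le0$, all these traces grow at most polynomially in $t$.

If left and right letters alternate cyclically in $u$, then the factors $U$ cancel, and the two traces are equal. Otherwise $\Re\omega_u\le-\frac12$. Induction on $n$ therefore gives
\begin{equation}\label{e.forget} |\tau(u(b))-\tau(u(b'))|\le C_n(1+t)^{C_n}e^{-t/2}. \end{equation}

{\em Step 4: the estimates for $b'$.} Enlarge the algebra by a symmetric random sign $\varsigma$ that commutes with $b$ and is independent of it, keeping $U$ free from both. Put
\[ x_+=K^{-1/2}\varsigma\,|\hat G(b)|,\qquad x_-=K^{-1/2}\varsigma\,|\check G(b)^\ast|, \]
so that $x_+x_-=e^{-\gamma t}/K$. By polar decomposition, the two right letters of $b'$ are $\sqrt K\,U'x_\pm$, up to scalars of modulus $1$. Here $U'$ is a Haar unitary free from $x_+$.

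The odd moments of $x_\pm$ vanish. By Lemma \ref{l.exact}, $K\tau(x_\pm^{2k})\to(2\gamma k)^{k-1}/k!$ as $t\to\infty$. So the law of $x_\pm$, weighted by $Kx^2$, converges in moments to a compactly supported probability measure $\mu$. The even moments of $\mu$ are asymptotic to a constant times $(2\gamma e)^kk^{-3/2}$, so its support is infinite.

Let $f_{k,\pm}=\sqrt K(x_\pm^k-\tau(x_\pm^k))$ for $1\le k\le d$. For $f=\sum a_{k,\pm}f_{k,\pm}$ and $p\in\{2,4\}$ we have
\[ K^{1-p/2}\|f\|_p^p\longrightarrow\sum_\pm\int\Big|\sum_ka_{k,\pm}x^k\Big|^px^{-2}\,\mu(dx), \]
uniformly for bounded coefficients. So for large $t$, the Gram matrix of the $f_{k,\pm}$ and its inverse are bounded, and $\|f\|_2\le CK^{-1/4}\|f\|_4$ on their span. Now expand $Q(b')$ in alternating products of the $f_{k,\pm}$ and nonzero powers of $U'$. By orthogonality and Lemma \ref{l.coef}, a product containing some $f_{k,\pm}$ has coefficient of modulus at most
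\begin{equation}\label{e.mincoef} C\min\{\|Q(b')\|_2,\ K^{-1/4}\|Q(b')\|_4\}. \end{equation}

Write $Q=\sum_uc_u(\tilde u-\tau(\tilde u))$, where $u$ runs over the nonempty words of length at most $d$ that are reduced in the free group. Split $u$ into its maximal runs of alternating left and right letters, of lengths $k_1,\ldots,k_l$. As $u$ is reduced, each run involves only one of $x_+,x_-$. Thus, up to a scalar of modulus $1$,
\[ \tilde u(b')=U'^{\epsilon_0}(\sqrt Kx_\pm^{k_1})U'^{\epsilon_1}\cdots(\sqrt Kx_\pm^{k_l})U'^{\epsilon_l}, \]
with $\epsilon_0\in\{0,1\}$, $\epsilon_l\in\{0,-1\}$, and the other $\epsilon_i=\pm1$. Centering each parenthesis gives an alternating product $u^\circ$, which determines $u$. The other products in the expansion of $\tilde u(b')$ have fewer than $l$ factors $f_{k,\pm}$. Their coefficients are bounded, by (\ref{e.utilde}) and (\ref{e.forget}). Downward induction on $l$ now shows that $|c|=\sum|c_u|$ is also bounded by an expression (\ref{e.mincoef}).

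By (\ref{e.forget}), $\|Q(b')\|_p^p-\|Q\|_p^p=o(|c|^p)$ as $t\to\infty$, for $p=2,4$. So for large $t$ we have $|c|\le C\|Q\|_2$ and
\[ K^{1/2}|c|^2\le C\|Q\|_4^2\le C\|Q\|_2\|Q\|_\infty. \]
Since $\|Q\|_2\le C|c|$ by (\ref{e.utilde}), the proof is complete.
\end{proof}

\subsection{Decomposition into Chains}

\begin{theorem}\label{t.decomp}
Every $P\in\F$ of degree at most $d$ can be written in $\F$ as $P=\tau(P)+\sum_vc_vv$, where the $v$ are chains of bounded length and
\[ \sum_v|c_v|\le C\|P\|_2,\qquad\sum_v|c_v|\sqrt{K(v)}\le C\|P\|_\infty. \]
In particular, $P\mapsto P(\bb)$ is injective on $\F$.
\end{theorem}

\begin{proof}
Let $\V_j$ consist of the elements of $\F_j$ of degree at most $d$ and trace $0$. By Proposition \ref{p.block}, $\|\cdot\|_2$ is a norm on $\V_j$, so we may choose an orthonormal basis. Successive centering expresses $P-\tau(P)$, within $\F$, as a combination of alternating products of at most $d$ factors. Each coefficient is at most $\|P\|_2$. By Lemma \ref{l.coef} and Proposition \ref{p.block}, it is also at most $CK_j^{-1/2}\|P\|_\infty$, where $j$ is the largest increment in the product. It remains to decompose each basis element into blocks by Proposition \ref{p.block}.
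\end{proof}

\section{Concentration of Linear Statistics}\label{s.conc}

In this section $P\in\F$ is self-adjoint, of degree at most $d$, with $\|P\|_\infty\le1$. We write $K=K_J$ and $M=M_J$, and $Y(h)$ is as in Theorem \ref{t.smooth}.

\subsection{Adding One Increment at a Time}

Let $P_j$ be the part of the decomposition in Theorem \ref{t.decomp} made of chains of rank $j$. Its coefficients have total size at most $CK_j^{-1/2}$. Put $S_j=\tau(P)+P_1+\cdots+P_j$. By freeness, $S_j(\bb)$ is the conditional expectation of $P(\bb)$ onto the algebra of the first $j$ increments. Hence $\|S_j\|_\infty\le1$, and $S_j$ is self-adjoint in $\F$ by injectivity. We have
\[ Y(h)=\sum_{j=1}^JY_j(h),\qquad Y_j(h)=\cTr h(S_j)-\cTr h(S_{j-1}). \]
The term $Y_j$ involves only the first $j$ increments, and we study it for all $N\ge K_j$. Let $\Lambda_j=\max(1,\|S_1(\BB)\|,\ldots,\|S_j(\BB)\|)$. By Corollary \ref{c.chain}, there is a constant $R=R(\zeta,J,d)\ge4$ such that
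\begin{equation}\label{e.R} \|\Lambda_j\|_{L^{M_j}}\le R/4. \end{equation}

\begin{lemma}\label{l.apriori}
For $h\in C^2(\R)$, let $D_j(h)=\sup_{|x|\le\Lambda_j}(|h'(x)|+|h''(x)|)$. For even $p$ with $2\le p\le M_j$,
\[ \|Y_j(h)\|_{L^p}\le CM_j\|D_j(h)\|_{L^{2p}}. \]
\end{lemma}

\begin{proof}
We may take $h$ real. Let $a,a'$ be self-adjoint elements of a tracial algebra, with spectra in an interval on which $|h''|\le D$. Klein's inequality for the convex functions $\frac12Dx^2\pm h(x)$ gives
\[ |\tau[h(a')-h(a)-h'(a)(a'-a)]|\le\tfrac12D\,\tau[(a'-a)^2]. \]
We apply this to $S_{j-1},S_j$, evaluated both at $\bb$ and at $\BB$. By Corollary \ref{c.chain}, $N\tau(P_j^2)$ and $\|\Tr P_j^2\|_{L^{2p}}$ are at most $CM_j$. At $\bb$ the linear term vanishes. It remains to bound $\Tr(FP_j(\BB))$, where $F=h'(S_{j-1}(\BB))$ has norm at most $D_j(h)$. If $K_j=1$, then $M_j=N$ and the bound $N\|F\|\|P_j(\BB)\|$ suffices.

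Suppose that $K_j>1$, and condition on the increments $<j$. Write a chain of rank $j$ as
\[ v=v_0(\tilde u_1-\tau(\tilde u_1))v_1\cdots(\tilde u_l-\tau(\tilde u_l))v_l. \]
Here the $u_i$ belong to increment $j$, and the $v_i$ are chains of lower rank, except that $v_0$ and $v_l$ may equal $1$. Let $\Xi=1+\max[v'(\BB)]$, the maximum being over the chains $v'$ of rank $<j$ and bounded length. In $\Tr(Fv)$, the coefficients between the blocks are $v_1,\ldots,v_{l-1}$ and $v_lFv_0$. By (\ref{e.submult}), the product of their brackets is at most $\sqrt{K_j}\|F\|\Xi^{l+1}$.

Expand the blocks. Each constant $\tau(\tilde u_i)$ merges the two neighboring coefficients. By (\ref{e.submult}) and (\ref{e.utilde}), this increases the product of the brackets by at most a constant factor. If no word $\tilde u_i$ remains, use $|\tau(\tilde u_i)\Tr Z|\le CM_j[Z]$ for the last constant. Otherwise apply Lemma \ref{l.one} to $p/2$ copies of the trace and $p/2$ copies of its conjugate. We find that the conditional $L^p$ norm of $\Tr(Fv)$ is at most $CM_j\sqrt{K_j}\|F\|\Xi^{l+1}$. The coefficients of $P_j$ cancel the factor $\sqrt{K_j}$. H\"older's inequality and Corollary \ref{c.chain} complete the proof.
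\end{proof}

Let $\T_q(x)=\cos(q\arccos(x/R))$ be the Chebyshev polynomials of $[-R,R]$. For smooth $h$, write $h=\sum_qa_q\T_q$ on that interval. The Cauchy--Schwarz inequality and Parseval's identity give
\begin{equation}\label{e.cheb} \sum_{q\ge1}q^k|a_q|\le C_k\|h\|_{C^{k+1}}. \end{equation}

\begin{proposition}\label{p.approx}
Let $p$ be even, with $2\le p\le M$. For integers $0\le q,q_0\le cM/p$ and smooth $h$,
\begin{gather}
\label{e.YT}\|Y(\T_q)\|_{L^p}\le Cp\,q^6,\\
\label{e.approx}\Big\|Y(h)-\sum_{q\le q_0}a_qY(\T_q)\Big\|_{L^p}\le Cp\Big(\sum_{q>q_0}q^6|a_q|+e^{-cM/p}\|h\|_{C^5}\Big).
\end{gather}
\end{proposition}

\begin{proof}
Fix $j$. Markov's inequality for polynomials gives $|\T_q'|+|\T_q''|\le2q^4$ on $[-R,R]$. A polynomial of degree at most $q$ that is bounded by $1$ on $[-R,R]$ is bounded by $(2|x|/R)^q$ outside. Moreover, by (\ref{e.R}),
\begin{equation}\label{e.outside} \big\|\mathbf 1_{\Lambda_j>R}(2\Lambda_j/R)^q\big\|_{L^{2p}}\le2^{-M_j/2p}\qquad\text{if }2pq\le M_j. \end{equation}
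So Lemma \ref{l.apriori} gives $\|Y_j(\T_q)\|_{L^p}\le Cq^4M_j$ whenever $M_j\ge2pq$.

The variable $Y_j(\T_q)$ is a combination of terms $\cTr V$, with $V$ a product of at most $q$ chains of rank at most $j$. By Theorem \ref{t.decomp}, the coefficients, weighted by $\sigma$, have total size at most $C^q$. By Proposition \ref{p.key}, $\E Y_j(\T_q)^p=\Psi(1/M_j)$ for a power series $\Psi$. Since $K_j$ is an integer, $M_j$ takes every positive integer value as $N$ varies. Thus, for $q\ge1$, the function $y^p\Psi(y)/(Cq^4)^p$ satisfies the hypotheses of Lemma \ref{l.interp} with $n=pq$, and it vanishes to order $p$. Part (3) of that lemma gives
\begin{equation}\label{e.Yj} \|Y_j(\T_q)\|_{L^p}\le Cp\,q^6\qquad\text{for }q\le q_j=\lfloor cM_j/p\rfloor. \end{equation}
As $M_j\ge M$, summing over $j$ proves (\ref{e.YT}).

Next apply Lemma \ref{l.apriori} to $h_j=h-\sum_{q\le q_j}a_q\T_q$. On the event $\Lambda_j\le R$ we have $D_j(h_j)\le2\sum_{q>q_j}q^4|a_q|$. Off this event, $D_j(h_j)\le C\|h\|_{C^5}(2\Lambda_j/R)^{q_j}$. By (\ref{e.outside}),
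\[ \|Y_j(h_j)\|_{L^p}\le CM_j\Big(\sum_{q>q_j}q^4|a_q|+2^{-M_j/2p}\|h\|_{C^5}\Big)\le Cp\Big(\sum_{q>q_j}q^5|a_q|+e^{-cM/p}\|h\|_{C^5}\Big). \]
Use (\ref{e.Yj}) for $q_0<q\le q_j$, and sum over $j$, to obtain (\ref{e.approx}).
\end{proof}

With $q_0=0$ this reads
\begin{equation}\label{e.Lp} \|Y(h)\|_{L^p}\le Cp\,\|h\|_{C^7},\qquad p\text{ even},\ 2\le p\le M. \end{equation}

\subsection{The Mean and the Cumulants}

We now use Lemma \ref{l.interp} a second time, with (\ref{e.YT}) as the bound at the points $1/k$. For fixed $m$, the factor $y^m$ in (\ref{e.key}) may be removed at the cost of enlarging $C$. This follows from the maximum principle on $|y|\le1/n$.

Let $h$ be a polynomial of degree at most $n$, and put $\|h\|_R=\sup_{[-R,R]}|h|$. Its Chebyshev coefficients are at most $2\|h\|_R$. By Proposition \ref{p.key} and Theorem \ref{t.decomp}, $\E Y(h)=\Psi_h(1/M)$ for an odd series
\[ \Psi_h(y)=\sum_{k\ge1}\nu_k(h)y^k, \]
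which depends linearly on $h$ and is bounded by $\|h\|_RC^ne^{Cn^2|y|}$. By (\ref{e.YT}), $|\E Y(h)|\le Cn^7\|h\|_R$ for $M\ge Cn$. Lemma \ref{l.interp} therefore gives
\begin{align}
\label{e.Psi}|\Psi_h(y)|&\le Cn^7\|h\|_R\qquad(y\in\R,\ |y|\le c/n),\\
\label{e.nu}|\nu_k(h)|&\le n^7\|h\|_R\,[C(1+n^2/k)]^k.
\end{align}
By (\ref{e.cheb}), the formula $\nu_k(h)=\sum_qa_q\nu_k(\T_q)$ extends $\nu_k$ to a compactly supported distribution. Expansions of the following type are known for other ensembles; see \cite{Parraud,CGTV,CGV}.

\begin{proposition}\label{p.expand}
Let $h$ be smooth, and let $m\ge1$ and $p\ge3$ be integers. For $M\ge C$ and $M\ge C_p$, respectively,
\begin{align}
\label{e.mean}\Big|\E Y(h)-\sum_{1\le k<m}\nu_k(h)M^{-k}\Big|&\le C_m\|h\|_{C^{2m+8}}M^{-m},\\
\label{e.cum}|\cum_p(Y(h),\ldots,Y(h))|&\le C_p\|h\|_{C^{8p+1}}^pM^{2-p}.
\end{align}
\end{proposition}

\begin{proof}
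For (\ref{e.mean}), use (\ref{e.approx}) in $L^2$ with $q_0=\lfloor c\sqrt M\rfloor$. If $q\le q_0$, then (\ref{e.nu}) gives $\sum_{k\ge m}|\nu_k(\T_q)|M^{-k}\le C_mq^7(q^2/M)^m$. If $q>q_0$, the same quantity bounds both $q^6$ and $\sum_{k<m}|\nu_k(\T_q)|M^{-k}$. Summing against $|a_q|$ and using (\ref{e.cheb}) proves (\ref{e.mean}).

For (\ref{e.cum}), let $q_1,\ldots,q_p\ge1$ and $n=\sum q_i$. The joint cumulant of $Y(\T_{q_1}),\ldots,Y(\T_{q_p})$ is a polynomial in their joint moments. By Proposition \ref{p.key}, it is a power series in $y=1/M$ of parity $(-1)^p$, with the growth required in Lemma \ref{l.interp}. It vanishes to order $p-2$, by (\ref{e.cum0}). It is at most $C_pn^{6p}$ for $M\ge C_pn$, by (\ref{e.YT}). Part (3) of Lemma \ref{l.interp} thus bounds it by $C_pM^{2-p}\prod q_i^{8p}$, provided that all $q_i\le q_0=\lfloor c_pM\rfloor$.

By multilinearity and (\ref{e.cheb}), the bound (\ref{e.cum}) holds with $Y(h)$ replaced by $\sum_{q\le q_0}a_qY(\T_q)$. By (\ref{e.approx}), the difference between these two variables has $L^{2p}$ norm at most $C_pM^{-p}\|h\|_{C^{p+7}}$. H\"older's inequality and (\ref{e.Lp}) finish the proof.
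\end{proof}

\begin{proof}[Proof of Theorem \ref{t.smooth}]
The first bound is (\ref{e.Lp}). The second is (\ref{e.mean}) with $m=1$ if $M\ge C$, and follows from the first otherwise.
\end{proof}

The cumulant bound says that linear statistics are nearly Gaussian. A nonnegative, nearly Gaussian variable with small mean must be small, and the next lemma quantifies this.

\begin{lemma}\label{l.small}
Let $p\ge3$ be an integer and $M\ge C_p$. If $h\ge0$ is smooth and $N\tau(h(P))\le1/M$, then
\[ \E[(\Tr h(P))^p]\le C_p(1+\|h\|_{C^{8p+1}})^pM^{-p/4}. \]
Consequently, every $\nu_k$ is supported in $[-1,1]$.
\end{lemma}

\begin{proof}
Let $Z=\Tr h(P)\ge0$ and $H=1+\|h\|_{C^{8p+1}}$. By Theorem \ref{t.smooth}, $\E Z\le CH/M$ and $\E Z^3\le CH^3$. Hence $\E Z^2\le(\E Z\cdot\E Z^3)^{1/2}\le CH^2M^{-1/2}$. Together with (\ref{e.cum}), this shows that the $l$th cumulant of $Z$ is at most $C_lH^lM^{-l/4}$ in modulus, for each $l\le p$. The moment-cumulant formula gives the first claim.

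Let $f$ be smooth, with compact support disjoint from $[-1,1]$. Choose a smooth compactly supported $h\ge0$ that vanishes on $[-1,1]$ and equals $1$ on the support of $f$. Then
\[ |\Tr f(P)|\le\sup|f|\cdot\Tr[h(P)^p]\le\sup|f|\cdot(\Tr h(P))^p. \]
So $\E Y(f)$ decays faster than every power of $M$, as $N\to\infty$ with the times fixed. By (\ref{e.mean}), $\nu_k(f)=0$ for all $k$.
\end{proof}

\section{Convergence of the Brownian Motions}\label{s.conv}

In the first two subsections we keep the notation and assumptions of Section \ref{s.conc}.

\subsection{The Upper Tail}

For $\lambda\in\C$ let
\[ E_\lambda(x)=\sum_{l=0}^{n}\frac{(\lambda x)^l}{l!},\qquad n=n(\lambda)=2\lceil e^2R(1+|\lambda|)\rceil. \]
For $l>n$ we have $\|(\lambda x)^l/l!\|_R\le e^{-l}$. In particular, $E_\lambda$ is within $1$ of $e^{\lambda x}$ on $[-R,R]$.

\begin{proposition}\label{p.laplace}
If $\sqrt M\le\lambda_0\le cM$, then
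\[ |\E Y(E_{\lambda_0})|\le C\lambda_0^7\exp\big(\lambda_0+C\lambda_0^3/M^2\big). \]
\end{proposition}

The idea is to move $\lambda$ through the right half-plane while keeping $\lambda^2y$ fixed. When $\lambda$ reaches the imaginary axis, the test function is bounded and $y$ is real again, so that (\ref{e.Psi}) applies.

\begin{proof}
Let $\hat\nu_k(\lambda)=\nu_k(e^{\lambda x})$. Applying (\ref{e.nu}) to each omitted monomial gives
\begin{equation}\label{e.trunc} |\hat\nu_k(\lambda)-\nu_k(E_\lambda)|\le\sum_{l\ge1}e^{-l}l^7[C(1+l^2/k)]^k\le(Ck)^k. \end{equation}
We claim that, for $\Re\lambda\ge0$,
\begin{equation}\label{e.nuhat} |\hat\nu_k(\lambda)|\le e^{\Re\lambda}|\lambda+1|^7\big(C|\lambda+k|^2/k\big)^k. \end{equation}
For imaginary $\lambda$ we have $\|E_\lambda\|_R\le2$, so this follows from (\ref{e.nu}) and (\ref{e.trunc}). Since $\nu_k$ is supported in $[-1,1]$, the function $e^{-\lambda}\hat\nu_k(\lambda)(\lambda+1)^{-7}(\lambda+k)^{-2k}$ grows at most polynomially in the right half-plane. The Phragm\'en--Lindel\"of principle proves the claim.

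Let $A$ be a large constant, and put
\[ a=\lambda_0^2/M\ge1,\qquad m=\lceil Aa\rceil,\qquad\varrho=Am. \]
If $c$ is small in terms of $A$, then $\varrho\le\lambda_0/2$. On $\Omega=\{\Re\lambda\ge0,\ |\lambda|\ge\varrho\}$ consider
\[ f(\lambda)=\sum_{1\le k<m}\hat\nu_k(\lambda)(a/\lambda^2)^k,\qquad F(\lambda)=e^{-\lambda}(\lambda+1)^{-7}f(\lambda). \]
By (\ref{e.nuhat}), $|F|\le\sum_k(Ca/k)^k\le e^{Ca}$ on $\Omega$.

Let $\lambda\in\Omega$ be imaginary. Then $y=a/\lambda^2$ is real, $|y|\le1/(A^2|\lambda|)$, and
\[ f(\lambda)=\Psi_{E_\lambda}(y)-\sum_{k\ge m}\nu_k(E_\lambda)y^k+\sum_{k<m}\big(\hat\nu_k(\lambda)-\nu_k(E_\lambda)\big)y^k. \]
For large $A$, the first term is at most $C|\lambda|^7$ by (\ref{e.Psi}). So is the second, by (\ref{e.nu}), because $|y|(1+n^2/k)\le C/A$ for $k\ge m$. The third is at most $C$ by (\ref{e.trunc}), because $m|y|\le A^{-3}$. Thus $|F|\le C$ on the straight part of the boundary of $\Omega$.

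The semicircular part has harmonic measure $\frac4\pi\arctan(\varrho/\lambda_0)$ from the point $\lambda_0$. With $A$ now fixed, the two-constants theorem gives
\[ |F(\lambda_0)|\le Ce^{Ca\varrho/\lambda_0}\le Ce^{C\lambda_0^3/M^2}. \]

It remains to compare $f(\lambda_0)$ with $\E Y(E_{\lambda_0})=\Psi_{E_{\lambda_0}}(1/M)$. The difference is
\[ \sum_{m\le k\le\lambda_0}\hat\nu_k(\lambda_0)M^{-k}+\sum_{k\le\lambda_0}\big(\nu_k(E_{\lambda_0})-\hat\nu_k(\lambda_0)\big)M^{-k}+\sum_{k>\lambda_0}\nu_k(E_{\lambda_0})M^{-k}. \]
By (\ref{e.nuhat}), the first sum is at most $C\lambda_0^7e^{\lambda_0}\sum_{k\ge m}(Ca/k)^k\le C\lambda_0^7e^{\lambda_0}$, provided $A$ was chosen large enough. By (\ref{e.trunc}), the second is at most $C$. By (\ref{e.nu}), the third is at most $C\lambda_0^7e^{R\lambda_0}\sum_{k>\lambda_0}(C\lambda_0/M)^k\le C\lambda_0^7$. In the last two bounds we used that $c$ is small.
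\end{proof}

\begin{corollary}\label{c.upper}
For $0<\ex\le1$, the probability that $P(\BB)$ has an eigenvalue larger than $1+\ex$ is at most $C\ex^{-7}e^{-c\ex^{3/2}M}$.
\end{corollary}

\begin{proof}
Put $\lambda=c_1\sqrt\ex\,M$, with $c_1$ a small constant. We may assume that $\ex^{3/2}M$ is so large that $\lambda\ge\sqrt M$ and $\lambda\ex\ge1$. Choose a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and to $0$ for $|x|\ge1+1/\lambda$, and with $\|\chi E_\lambda\|_{C^7}\le C\lambda^7e^\lambda$.

A Taylor polynomial of the exponential of even degree is positive. So $h=(1-\chi)E_\lambda$ is nonnegative, and it vanishes on $[-1,1]$. By Proposition \ref{p.laplace} and (\ref{e.Lp}),
\[ \E\Tr h(P)=\E Y(E_\lambda)-\E Y(\chi E_\lambda)\le C\lambda^7e^{\lambda+C\lambda^3/M^2}. \]
For $x\ge1+\ex$ we have $h(x)\ge E_\lambda(1+\ex)\ge\frac12e^{\lambda(1+\ex)}$. Hence the probability is at most $C\lambda^7\exp(-\lambda\ex+C\lambda^3/M^2)$. For small $c_1$ the exponent is at most $-\lambda\ex/2$. The result follows on writing $\lambda^7=\ex^{-7}(\lambda\ex)^7$.
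\end{proof}

\subsection{The Lower Tail}

We must rule out parts of the spectrum of $P(\bb)$ that are too light to carry an eigenvalue of $P(\BB)$. Although the next statement concerns only the free process, its proof uses the matrices.

\begin{proposition}\label{p.mass}
Let $\mu_P$ be the spectral measure of $P(\bb)$, and let $x_0$ lie in its support. There is a universal constant $\beta$ such that, for $0<\ex\le1$,
\[ \mu_P([x_0-\ex,x_0+\ex])\ge c\,\ex^{2\beta}/K. \]
\end{proposition}

\begin{proof}
Write $I(\varrho)=[x_0-\varrho,x_0+\varrho]$ and $\delta(\varrho)=K\mu_P(I(\varrho))>0$. We first show that
\begin{equation}\label{e.degiorgi} \delta(\varrho')\le C(\varrho-\varrho')^{-\beta}\delta(\varrho)^{3/2},\qquad0<\varrho'<\varrho\le1. \end{equation}
This is trivial unless $\delta(\varrho)$ is smaller than a constant of our choice. Let $\eta=\varrho-\varrho'$. Choose smooth $f,h$, with $C^k$ norms at most $C_k\eta^{-k}$, such that
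\[ \mathbf 1_{I(\varrho')}\le f\le\mathbf 1_{I(\varrho'+\eta/2)}\le h\le\mathbf 1_{I(\varrho)}. \]
Let $M'=\lfloor\frac12\delta(\varrho)^{-1/2}\rfloor$. Let $e_1$ and $e_2$ be the values of $\E\Tr f(P)\ge0$ in the dimensions $N=KM'$ and $N=2KM'$. In the second dimension Lemma \ref{l.small} applies to $h$. Since $\Tr f(P)\le(\Tr h(P))^8$, it gives $e_2\le C\eta^{-\beta}M'^{-2}$ with $\beta=520$. On the other hand, by (\ref{e.mean}) with $m=3$ and the fact that $\nu_2=0$,
\[ 2e_2-e_1=3M'K\tau(f(P))+O(\eta^{-14}M'^{-3}), \]
as the terms with $\nu_1(f)$ cancel. Hence $\delta(\varrho')\le K\tau(f(P))\le C\eta^{-\beta}M'^{-3}$, which is (\ref{e.degiorgi}).

Now iterate, in the manner of De Giorgi, along $\varrho_i=\frac\ex2(1+2^{-i})$. If $\delta(\ex)\le c\ex^{2\beta}$ with $c$ small, then (\ref{e.degiorgi}) gives $\delta(\varrho_i)\le4^{-\beta i}\delta(\ex)$ by induction. This forces $\delta(\ex/2)=0$, a contradiction.
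\end{proof}

\begin{corollary}\label{c.lower}
Let $x_0$ be in the spectrum of $P(\bb)$, and let $0<\ex\le1$. The probability that $P(\BB)$ has no eigenvalue in $[x_0-\ex,x_0+\ex]$ is at most $Ce^{-c\ex^\alpha M}$, where $\alpha=2\beta+7$.
\end{corollary}

\begin{proof}
Since $\tau$ is faithful, $x_0$ lies in the support of $\mu_P$. Take a smooth $h$ with $\mathbf 1_{I(\ex/2)}\le h\le\mathbf 1_{I(\ex)}$ and $\|h\|_{C^7}\le C\ex^{-7}$. On the event in question, $|Y(h)|=N\tau(h(P))\ge c\ex^{2\beta}M$. By (\ref{e.Lp}), its probability is at most $(Cp/(\ex^\alpha M))^p$ for even $p\le M$. We may assume that $\ex^\alpha M$ is large, and choose $p$ to be a small multiple of it.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{t.main}]
Decompose $P$ and $Q$ by Theorem \ref{t.decomp}. Then $Q^\ast P$ is a constant plus a combination of products $V$ of one or two chains, with coefficients of total size at most $C\|P\|_2\|Q\|_2$. For each such $V$ we have $\sigma\le K$, and the series $\Psi$ of Proposition \ref{p.key} is odd. The Schwarz lemma gives $|\E\cTr V|\le CK/M$. Dividing by $N=KM$ proves (\ref{e.main1}).

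For the norms, put $\eta=\ex/4$. The polynomials of degree at most $d$ form a space of bounded dimension, on which $\|\cdot\|_\infty$ is a norm. Its unit sphere has an $\eta$-net of at most $C\ex^{-C}$ points. For each $P$ in the net, apply Corollaries \ref{c.upper} and \ref{c.lower} to $P^\ast P$, with $x_0=1$.

Outside an event of the probability allowed in (\ref{e.main2}), we have $\|P(\BB)\|\le1+\eta$ on the net. The linear map $P\mapsto P(\BB)$ then has norm at most $\frac{1+\eta}{1-\eta}\le1+\ex$. Outside a further event of the probability allowed in (\ref{e.main3}), we also have $\|P(\BB)\|\ge1-\eta$ on the net. Then $\|P(\BB)\|\ge1-\eta-\eta\frac{1+\eta}{1-\eta}\ge1-\ex$ on the whole sphere.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{t.sharp}]
There is now a single increment. We may use $M=N/K$ with $K=\lceil t\rceil$, since this is within a factor $2$ of $N/(1+t)$. The first inequality follows from Lemma \ref{l.exact}, because $\mm_2(a)=1+a/2$ and $\sinh\eta\ge\eta+\eta^3/6$.

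For the second, let $P=\hat G\hat G^\ast/\|\hat G\hat G^\ast\|_\infty$ and $Z=P(\BB)\ge0$. The denominator is at least $\mm_2(4\gamma t)/\mm_1(2\gamma t)\ge cK$. So Lemma \ref{l.one} gives $\|\Tr Z\|_{L^4}\le CM$. As $(1+\ex)^2\le1+3\ex$, it suffices to bound from below the probability of $\mathcal E=\{\|Z\|>1+3\ex\}$.

Assume first that $\ex^{3/2}M\ge\log(2M)$. Let $k=\lceil A\sqrt\ex\,M\rceil$, where $A$ is a large constant. Put $a=2\gamma tk$ and $\eta=\gamma tk/N$. The ratio of the terms $l+1$ and $l$ in $\mm_k(a)$ is $(k-l)a/(l(l+1))$, which is at least $1$ for $l\le2ck$. So the terms with $l>\lfloor ck\rfloor$ make up at least half of the sum. Therefore
\[ \frac{\mm_k(2N\sinh\eta)}{\mm_k(a)}\ge\frac12\Big(\frac{\sinh\eta}\eta\Big)^{\lfloor ck\rfloor}\ge\frac12e^{cA\ex k}. \]
Here we used $\eta\ge cA\sqrt\ex$ and $\log(\sinh\eta/\eta)\ge c\min(\eta,\eta^2)$. Proposition \ref{p.mass} gives $\tau(P^k)\ge ck^{-2\beta}/K$. By Lemma \ref{l.exact},
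\[ \E\Tr Z^k\ge cMk^{-2\beta}e^{cA\ex k},\qquad\text{whereas}\qquad\E[\mathbf 1_{\mathcal E^c}\Tr Z^k]\le CMe^{3\ex k}. \]
Since $\ex k\ge A\log(2M)$ and $k\le2AM$, we can fix $A$ so that these two bounds differ by at least $1$. H\"older's inequality then gives
\begin{equation}\label{e.PZ} 1\le\E[\mathbf 1_{\mathcal E}\|Z\|^k\Tr Z]\le CM\,\P(\mathcal E)^{1/2}\big(\E\|Z\|^{4k}\big)^{1/4}. \end{equation}

We claim that $\E\|Z\|^{4k}\le(2M)^Ce^{Ck^3/M^2}$. Corollary \ref{c.chain}, applied to the block $\hat G-\tau(\hat G)$, gives $\E\|Z\|^p\le C^pe^{Cp^2/M}$. This proves the claim when $k\ge c_2M$, for any fixed $c_2>0$. If $k<c_2M$ with $c_2$ small, the same bound and Corollary \ref{c.upper} show, by the Cauchy--Schwarz inequality, that the event $\|Z\|>2$ contributes at most $C$. The remaining contribution is at most
\[ e^4+Ck\int_{1/k}^1x^{-7}e^{4kx-cx^{3/2}M}\,dx\le Ck^8e^{Ck^3/M^2}. \]
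This proves the claim.

Inserting the claim in (\ref{e.PZ}) yields
\[ \P(\mathcal E)\ge(2M)^{-C}e^{-C\ex^{3/2}M}. \]
For smaller $\ex$, the same bound follows by monotonicity from the case $\ex^{3/2}M=\log(2M)$, after increasing $C$. Finally, $M\le\ex^{-3/2}e^{\ex^{3/2}M}$, which gives the stated form.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.iff}]
By Theorem \ref{t.main}, (a) implies (b) and (c). With the Borel--Cantelli lemma, it also gives almost sure convergence under the summability condition.

For the converses, take the single time $t=\min(T_N,N-1)$, so that $N/(1+t)\le\max(1,N/T_N)$. If (a) fails, this quantity is bounded along a subsequence. By Theorem \ref{t.sharp}, (b) then fails for $P_N=GG^\ast$, and (c) fails for $P_N=G$.

Suppose finally that $\sum_Ne^{-\delta N/T_N}=\infty$ for some $\delta>0$. Fix $\ex\in(0,1]$ with $C\ex^{3/2}\le\delta$. By Theorem \ref{t.sharp}, the probabilities of the events $\|B^N(t)\|>(1+\ex)\|b(t)\|$ have infinite sum. If the processes $B^N$ are independent, then almost surely infinitely many of these events occur.
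\end{proof}

\end{document}
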